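\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\Syz}{\operatorname{Syz}}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}[pro]{Lemma}
\newtheorem{Cor}[pro]{Corollary}
\newtheorem{Theo}[pro]{Theorem}
\newtheorem*{Theoetoile}{Theorem}
\newtheorem*{Corollaryetoile}{Corollary}
\theoremstyle{definition}
\newtheorem{Exem}[pro]{Example}
\newtheorem{Rem}[pro]{Remark}

\title{Fibers of rational maps and normal bundles of rational curves}
\author{Claude}
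\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi:\PP^m_k\dashrightarrow\PP^n_k$ be a generically finite map given by linearly independent forms of degree $d$. In characteristic zero we find, for all $m,n,d$, the largest possible total degree of its $(m-1)$-dimensional fibers. It is $d+1+\lfloor 2(d-n)/(m-1)\rfloor$ when $n\le d$, and $3d-5$ for surfaces in $\PP^3_k$. This sharpens the bound $3(d-1)$ of Chardin, Cutkosky and Tran. Our bound holds for separable maps in every characteristic. For inseparable maps no linear bound exists, and we prove the asymptotically sharp bound $d^{m/(m-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$ and an integer $m\ge2$. Let $\ff=f_0,\ldots,f_n$ be linearly independent forms of degree $d$ in $R=k[X_0,\ldots,X_m]$ without common factor. They generate an ideal $I$ and define a rational map $\phi:\PP^m_k\dashrightarrow\PP^n_k$ with base locus $\Bc=Z(I)$. We assume throughout that the closed image $\mathscr S$ of $\phi$ has dimension $m$, and call $\phi$ a \emph{parameterization of type $(m,n,d)$}. The possible types are those with $2\le m\le n<\binom{d+m}{m}$. We say that $\phi$ is \emph{separable} if $k(\PP^m_k)$ is separable over $k(\mathscr S)$, as it always is when $p=0$.

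Let $\pi:\Gamma\to\PP^n_k$ be the projection from the closure of the graph of $\phi$. The set $\Y_{m-1}$ of points $y$ with $\dim\pi^{-1}(y)=m-1$ is finite \cite[Lemma 3.1]{CCT}. For such a point, the divisorial part of $\pi^{-1}(y)\subset\PP^m_k$ has an equation $h_y\in R$. We write
$$H=\prod_{y\in\Y_{m-1}}h_y=\prod_\nu\eta_\nu^{e_\nu},\qquad \delta(\phi)=\deg H=\sum_{y\in\Y_{m-1}}\deg(h_y),$$
where the $\eta_\nu$ are the distinct irreducible factors of $H$. Thus $\delta(\phi)$ counts, with degrees and multiplicities, the hypersurfaces that $\phi$ collapses to points.

The problem of bounding $\delta(\phi)$ arose in the study of parameterized surfaces in geometric modeling \cite{BBC}. For type $(2,3,d)$ with $d\ge4$ and a base scheme that is locally a complete intersection, Tran \cite{Tran} proved $\delta(\phi)\le\lfloor d/2\rfloor d-1$. Chardin, Cutkosky and Tran then obtained a linear bound from the Jacobian matrix $J(\ff)$.

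\begin{Theoetoile}[{\cite[Theorem 3.5]{CCT}}]
If the $3$-minors of $J(\ff)$ are not all zero, and $F$ is their greatest common divisor, then
$$\delta(\phi)\le\sum_\nu(2e_\nu-1)\deg(\eta_\nu)\le\deg(F)\le3(d-1).$$
\end{Theoetoile}

Later Tran and Ho \cite{TH} showed that $\delta(\phi)$ is at most the initial degree of the saturation of $I^s$, whenever this degree is less than $sd$. As far as we know, $3(d-1)$ has remained the best general bound in terms of the type. Here we find the optimal one. Set
$$N(m,n,d)=\begin{cases}
d+1+\left\lfloor\dfrac{2(d-n)}{m-1}\right\rfloor&\text{if } n\le d,\\[3mm]
\max\left\{s\ \middle|\ 0\le s<d,\ \ s+\dbinom{d-s+m}{m}\ge n+1\right\}&\text{if } n>d.
\end{cases}$$

\begin{Theoetoile}[Theorem~\ref{thm:exact}]
Every separable parameterization of type $(m,n,d)$ satisfies
$$\delta(\phi)\le N(m,n,d).$$
If $p=0$, equality is attained for every type. If $p>0$, it is attained for every type, except possibly when $n\le d$ and $N(m,n,d)-d$ is both even and divisible by $p$.
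\end{Theoetoile}

In particular $\delta(\phi)\le\frac{m+1}{m-1}(d-1)$. In the exceptional case the maximum is $N-1$ if $p=2$; for odd $p$ we show only that it is $N-1$ or $N$. Theorem~\ref{thm:upper} gives a version with multiplicities that needs no more than the hypothesis of \cite{CCT}. For surfaces there is no exceptional case.

\begin{Corollaryetoile}[Corollary~\ref{cor:surf}]
A separable parameterization $\phi:\PP^2_k\dashrightarrow\PP^3_k$ satisfies $\delta(\phi)\le3d-5$. This is attained for every $d\ge2$ and in every characteristic.
\end{Corollaryetoile}

One would like to remove the hypothesis on the Jacobian matrix altogether. No linear bound survives this, even for surfaces in $\PP^3_k$ (Example~\ref{ex:quadric}). The correct order of growth is as follows.

\begin{Theoetoile}[Theorems~\ref{thm:insep} and~\ref{thm:plane}]
Every parameterization, separable or not, satisfies $\delta(\phi)\le d^{m/(m-1)}$. This is asymptotically sharp for every $m$ and every $p>0$. If $m=2$, then $\delta(\phi)\le d^2-d+1$. For $d\ge3$, equality in the latter bound occurs only when $d-1$ is a power of $p$, and then for exactly one map up to linear changes of coordinates.
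\end{Theoetoile}

The main bound comes from the image of a general line. This rational curve stays on the points of $\Y_{m-1}$ as the line moves, which forces $m-1$ summands of its normal bundle to have large degree. This is a counterpart, along a line, of the divisibility of Jacobian minors found in \cite{CCT}. The remaining summands are bounded from below by an observation going back to Sacchiero \cite{Sac}, and the total degree is known.

\section{Tangent space maps along a general line}

We abbreviate $\Y=\Y_{m-1}$, $\delta=\delta(\phi)$ and $\partial_i=\partial/\partial X_i$. We treat $\ff$ as a column vector, and use the same letter for a point of $\PP^n_k$ and for a vector of its coordinates. Let $V$ be the span of the $f_i$, and for $y\in\PP^n_k$ let
$$V_y=\{\xi\cdot\ff\mid\xi\in k^{n+1},\ \xi\cdot y=0\},$$
a hyperplane of $V$. Away from $\Bc$, which has codimension at least two, $\pi^{-1}(y)$ is cut out by $V_y$. Hence $h_y=\gcd(V_y)$, as in \cite[Lemma 10]{BBC} and \cite[Lemma 3.3]{CCT}, and
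\begin{equation}\label{eq:shape}
\ff=c_y\,y+h_y\,\bg_y\qquad\text{for some } c_y\in V,\ \bg_y\in R^{n+1}.
\end{equation}
Conversely, an irreducible form modulo which $\ff$ is a multiple of the constant vector $y$ divides $h_y$. For $y\ne y'$ we have $V_y+V_{y'}=V$. So $Z(h_y)\cap Z(h_{y'})\subset\Bc$, and the $h_y$ are pairwise coprime.

\begin{Lem}\label{lem:proj}
A general subspace $W\subset V$ of any given dimension at least $m+1$ defines a parameterization $\psi$ of degree $d$, which is separable if $\phi$ is. The points $y\in\Y$ project to distinct points $y'$, and $h_y$ divides the form $h_{y'}$ attached to $\psi$.
\end{Lem}

\begin{proof}
The center of the projection is a general linear space of codimension at least $m+1\ge 3$. It misses $\mathscr S$, the lines joining two points of $\Y$, and the embedded tangent space of $\mathscr S$ at a chosen general point. Finally, $W_{y'}\subset V_y$.
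\end{proof}

A bar will denote restriction to a line $L\subset\PP^m_k$.

\begin{Lem}\label{lem:indep}
Suppose that $\delta\ge d$ and $L\cap\Bc=\emptyset$. Then $\bar f_0,\ldots,\bar f_n$ are linearly independent. In particular, $n\le d$.
\end{Lem}

\begin{proof}
The map $\phi|_L$ is a nonconstant morphism, so $\bar H\ne0$. Let $g\in V$ vanish on $L$. For each $y\in\Y$, the line meets $Z(h_y)$ at a point mapping to $y$, so $g\in V_y$. Therefore $H$ divides $g$. As $\deg H\ge d$, the form $g$ is a scalar multiple of $H$, and $\bar H\neq0$ forces $g=0$.
\end{proof}

Let $r$ be the rank of the tangent space map $\dd\phi$ at a general point. Then $r=m$ exactly when $\phi$ is separable. The augmented matrix $(\ff\mid J(\ff))$ has rank $r+1$ in any characteristic. Indeed, on the chart $X_0=1$, Euler's formula expresses $\partial_0\ff$ through the other columns, and the quotient rule for the $f_i/f_0$ does the rest. In particular, the hypothesis $I_3(J(\ff))\ne0$ of \cite{CCT} implies $r\ge2$.

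For the rest of this section assume $r\ge1$. A general line $L$ has the following properties, the second by Bertini's theorem:
\begin{enumerate}[(a)]
\item $L\cap\Bc=\emptyset$;
\item $\prod_\nu\bar\eta_\nu$ is squarefree;
\item at some point of $L$, the map $\dd\phi$ has rank $r$ and is nonzero on the tangent direction of $L$.
\end{enumerate}
Fix such a line, choose coordinates with $L=Z(X_2,\ldots,X_m)$, and put $A=k[X_0,X_1]$. We study the graded module
$$K=\{\xi\in A^{n+1}\mid\xi\cdot\bar\ff=\xi\cdot\partial_0\bar\ff=\xi\cdot\partial_1\bar\ff=0\}.$$
Its sheaf $\widetilde K$ is the conormal bundle of $\phi|_L$ twisted by $\Oc_L(d)$.

\begin{Lem}\label{lem:degree}
The module $K$ has a homogeneous basis $\xi_1,\ldots,\xi_{n-1}$, whose degrees $b_1,\ldots,b_{n-1}$ satisfy
$$\sum_i b_i\le2d-2-\sum_\nu(e_\nu-1)\deg(\eta_\nu).$$
\end{Lem}

\begin{proof}
Being a second syzygy module over $A$, the module $K$ is free. By (a), the kernel $\mathcal E$ of $\bar\ff:\Oc_L^{n+1}\to\Oc_L(d)$ has rank $n$ and degree $-d$. The twisted cotangent map of $\phi|_L$ is
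$$\mathcal E\longrightarrow\Omega_L(d)\simeq\Oc_L(d-2),\qquad\xi\longmapsto\xi\cdot\dd\bar\ff.$$
It is nonzero by (c), and its kernel is $\widetilde K$ by Euler's formula. If its divisor of zeros has degree $\rho$, then $\widetilde K$ has rank $n-1$ and degree $-d-(d-2-\rho)$. Thus $\sum b_i=2d-2-\rho$.

At each of the $\deg(\eta_\nu)$ points of $L\cap Z(\eta_\nu)$, equation \eqref{eq:shape} shows that $\phi|_L$ is constant modulo the $e_\nu$-th power of the maximal ideal. Its derivative therefore vanishes there to order at least $e_\nu-1$.
\end{proof}

The next lemma records two known facts on normal bundles of rational curves; see \cite{Sac,CR} for the first and \cite[Lemma 3.2]{CLV} for the second. We give proofs that allow ramification.

\begin{Lem}\label{lem:two}
If $\delta\ge d$, then $b_i\ge2$ for all $i$. If $p=2$, then all the $b_i$ are even.
\end{Lem}

\begin{proof}
Suppose that $\delta\ge d$. By Lemma~\ref{lem:indep}, no nonzero constant vector is orthogonal to $\bar\ff$, so $K_0=0$. Let $\xi\in K_1$. Differentiating $\xi\cdot\bar\ff=0$ gives $(\partial_l\xi)\cdot\bar\ff=0$ for $l=0,1$. The constant vectors $\partial_l\xi$ therefore vanish, and so does $\xi$.

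Let $p=2$ and $\tau=X_1/X_0$. Write $\bar\ff=\bg_0(\tau^2)+\tau\bg_1(\tau^2)$ on the chart $X_0=1$. Its derivative is $\bg_1(\tau^2)$, so the generic fiber of $\widetilde K$ is the orthogonal of $\bg_0(\tau^2)$ and $\bg_1(\tau^2)$. This space is defined over $k(\tau^2)$. Hence the subbundle $\widetilde K\subset\Oc_L^{n+1}$ is a pullback under the degree two map $\tau\mapsto\tau^2$, and its summands have even degree.
\end{proof}

\begin{pro}\label{pro:key}
For $\xi\in K$ and $2\le i\le m$, the form $\bar H$ divides $\xi\cdot\overline{\partial_i\ff}$. Consequently, at least $r-1$ of the degrees $b_1,\ldots,b_{n-1}$ are greater than or equal to $\delta-d+1$.
\end{pro}

\begin{proof}
Let $x\in L$ be a zero of $H$. By (b), it lies on a single $\eta=\eta_\nu$ and is a simple zero of $\bar\eta$. Thus $\bar H$ vanishes at $x$ to order $e=e_\nu$, and $\partial_l\eta(x)\ne0$ for some $l\in\{0,1\}$. By \eqref{eq:shape} we can write
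$$\ff=c\,y+\eta^e\bg,$$
and $c(x)\ne0$ by (a). Since $\xi\cdot\bar\ff=0$, it follows that $\xi\cdot y$ vanishes at $x$ to order at least $e$.

The derivation $\vartheta=(\partial_l\eta)\partial_i-(\partial_i\eta)\partial_l$ kills $\eta$, so $\vartheta\ff=\vartheta(c)\,y+\eta^e\vartheta\bg$. Restrict to $L$, multiply by $\xi$, and use $\xi\cdot\partial_l\bar\ff=0$. This gives
$$\overline{\partial_l\eta}\;\bigl(\xi\cdot\overline{\partial_i\ff}\bigr)=\overline{\vartheta(c)}\;(\xi\cdot y)+\bar\eta^{\,e}\;\bigl(\xi\cdot\overline{\vartheta\bg}\bigr).$$
The right side vanishes at $x$ to order at least $e$, and $\partial_l\eta(x)\neq0$. The first assertion follows.

Now consider
$$\Theta:K\longrightarrow A^{m-1},\qquad \xi\longmapsto\bigl(\xi\cdot\overline{\partial_2\ff},\ldots,\xi\cdot\overline{\partial_m\ff}\bigr).$$
Its kernel is the left kernel of $(\ff\mid J(\ff))$ restricted to $L$, which has rank $n-r$ by (c). So $\Theta$ has rank $r-1$, and $\Theta(\xi_i)\ne0$ for at least $r-1$ indices $i$. For each of them, $\bar H$ divides a nonzero form of degree $b_i+d-1$.
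\end{proof}

\section{Optimal bound for the $(m-1)$-dimensional fibers}

\begin{Theo}\label{thm:upper}
Let $\phi$ be a parameterization of type $(m,n,d)$, and let $r$ be the generic rank of $\dd\phi$.
\begin{enumerate}[\rm(i)]
\item If $r\ge2$ and $\delta(\phi)\ge d$, then
$$\sum_\nu(re_\nu-1)\deg(\eta_\nu)\le(r+1)(d-1)-2(n-r).$$
\item If $r\ge2$ and $n\le d$, then
$$\delta(\phi)\le d+1+\left\lfloor\frac{2(d-n)}{r-1}\right\rfloor.$$
If moreover $p=2$, then $\delta(\phi)\le d+1+2\left\lfloor\frac{d-n}{r-1}\right\rfloor$.
\item If $n>d$, then $\delta(\phi)\le N(m,n,d)$, whatever the value of $r$.
\end{enumerate}
\end{Theo}

\begin{proof}
(i) By Proposition~\ref{pro:key}, there are $r-1$ indices $i$ with $b_i\ge\delta-d+1$. The other $n-r$ have $b_i\ge2$ by Lemma~\ref{lem:two}. Lemma~\ref{lem:degree} now gives
$$(r-1)(\delta-d+1)+2(n-r)\le2d-2-\sum_\nu(e_\nu-1)\deg(\eta_\nu).$$
Substitute $\delta=\sum_\nu e_\nu\deg(\eta_\nu)$ and rearrange.

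(ii) We may assume $\delta\ge d$. The integers $b_i-2$ are then nonnegative, and their sum is at most $2(d-n)$. So one of the $r-1$ indices of Proposition~\ref{pro:key} satisfies
$$\delta-d-1\le b_i-2\le\frac{2(d-n)}{r-1}.$$
The middle term is an integer, and it is even if $p=2$.

(iii) By Lemma~\ref{lem:indep}, $\delta<d$. The space $\bigcap_{y\in\Y}V_y$ has codimension at most $|\Y|\le\delta$ in $V$, and it is contained in $H\cdot R_{d-\delta}$. Hence $n+1\le\delta+\binom{d-\delta+m}{m}$.
\end{proof}

\begin{Rem}
Part (i) contains the weighted bound of \cite{CCT}. Indeed, $2e-1\le\frac2r(re-1)$ for $r\ge2$. So if $\delta\ge d$, then
$$\sum_\nu(2e_\nu-1)\deg(\eta_\nu)\le\Bigl(2+\frac2r\Bigr)(d-1)-\frac{4(n-r)}{r}.$$
The right side is less than $3(d-1)$ unless $r=m=n=2$. If $0<\delta<d$, the left side is at most $2\delta-1\le2d-3$.
\end{Rem}

We turn to maps that attain these bounds. The construction combines fractional linear substitutions over a pencil of hyperplanes, as in de Jonqui\`eres transformations, with maps in separate pairs of variables.

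\begin{pro}\label{pro:small}
Let $2\le m\le n\le d$, and let $j\ge1$ satisfy $(m-1)(j-1)\le2(d-n)$. There is a parameterization $\phi$ of type $(m,n,d)$ with $\delta(\phi)\ge d+j$, which is separable if $j$ is odd or $p\nmid j$.
\end{pro}

\begin{proof}
Write $m-1=\alpha+2\beta$, with $\beta=0$ if $j$ is odd and $\alpha\in\{0,1\}$ if $j$ is even. Name the $m+1$ variables
$$u,v,\quad x_1,\ldots,x_\alpha,\quad z_1,w_1,\ldots,z_\beta,w_\beta.$$
Put
$$a=\lfloor j/2\rfloor+1,\qquad c=d-\alpha a-\beta(j+1),\qquad e=n-m+1.$$
Then $1\le a\le j$ and $2a-1-j\in\{0,1\}$. Also $c\ge e\ge1$, because
$$c-e=d-n-\alpha(a-1)-\beta(j-1)=d-n-\left\lceil\frac{(m-1)(j-1)}2\right\rceil\ge0.$$

Choose a squarefree form $\Delta\in k[u,v]$ of degree $c+j$ not divisible by $u$, a factor $P$ of $\Delta$ of degree $j-a$, and a squarefree binary form $G$ of degree $j+1$. Set
$$Q_i=Pv^{2a-1-j}x_i+u^a,\qquad G_l=G(z_l,w_l),\qquad E=\Delta\prod_{i=1}^\alpha Q_i\prod_{l=1}^\beta G_l.$$
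Each $Q_i$ is irreducible of degree $a$, being linear in $x_i$ with coprime coefficients. So $E$ is squarefree of degree $d+j$. Let $\ff$ consist of
\begin{equation}\label{eq:forms}
\frac{Eu^{c-t}v^t}{\Delta}\ \ (0\le t\le e),\qquad
\frac{E}{PQ_i}\ \ (1\le i\le\alpha),\qquad
\frac{Ez_l}{G_l},\ \frac{Ew_l}{G_l}\ \ (1\le l\le\beta).
\end{equation}
These are $e+1+\alpha+2\beta=n+1$ forms of degree $d$.

We claim that, modulo each irreducible factor of $E$, the vector $\ff$ is a nonzero multiple of a constant vector.
\begin{itemize}
\item Modulo $Q_i$, the only nonzero entry is $E/(PQ_i)$.
\item Modulo a linear factor of $G_l$, only $Ez_l/G_l$ and $Ew_l/G_l$ can be nonzero. They are not both zero, and their ratio $z_l:w_l$ is constant.
\item Modulo a factor $v-\theta u$ of $\Delta$, the entries of the first group are $\theta^tu^cE/\Delta$, and those of the third group vanish. Those of the second group also vanish, unless $v-\theta u$ divides $P$. In that case $Q_i\equiv u^a$ and $\Delta/P\equiv\gamma u^{c+a}$ with $\gamma\in k$, so $E/(PQ_i)\equiv\gamma u^cE/\Delta$.
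\end{itemize}
This proves the claim.

An irreducible common factor of the forms \eqref{eq:forms} would divide $u^cE/\Delta$. By the claim it cannot divide $E$, so it would be $u$. But $u$ divides no form of the second or third group, and $\alpha+\beta\ge1$. So there is no common factor.

In a linear relation among the forms, reduction modulo $Q_i$ and modulo two distinct factors of $G_l$ shows that the second and third groups do not occur. The first group is visibly independent, so the forms are linearly independent.

On the chart $u=1$, the ratios of the forms generate the field
$$k(v,\,Q_i,\,z_l/G_l,\,w_l/G_l)=k(v,\,x_i,\,w_l/z_l,\,z_l^{\,j}).$$
The function field of $\PP^m_k$ has degree $j^\beta$ over it, and is separable over it if $\beta=0$ or $p\nmid j$. So $\ff$ defines a parameterization of the required kind. By the claim $E$ divides $H$, whence $\delta(\phi)\ge d+j$.
\end{proof}

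\begin{pro}\label{pro:large}
For every type with $n>d$ there is a separable parameterization with $\delta(\phi)\ge N(m,n,d)$.
\end{pro}

\begin{proof}
Let $s=N(m,n,d)$. Take $\lambda_i=X_1-\theta_iX_0$ for distinct $\theta_1,\ldots,\theta_s\in k$, and put
$$E=\lambda_1\cdots\lambda_s,\qquad V_0=E\cdot R_{d-s}+\sum_{i=1}^sk\cdot X_0^{d-s+1}E/\lambda_i.$$
Modulo $\lambda_i$, the $i$-th summand of the last sum is the only one that survives. Hence $V_0$ has no common factor, has dimension $s+\binom{d-s+m}m\ge n+1$, and contracts each $Z(\lambda_i)$ to a point. Since $d-s\ge1$, it defines a map birational onto its image. Now apply Lemma~\ref{lem:proj} to a general subspace of dimension $n+1$.
\end{proof}

\begin{Theo}\label{thm:exact}
Fix a type $(m,n,d)$ and put $N=N(m,n,d)$. The maximum of $\delta(\phi)$ over the separable parameterizations of this type equals $N$, except possibly when
$$p>0,\qquad n\le d,\qquad\text{and}\qquad N-d\ \text{ is even and divisible by }p.$$
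In that case the maximum is $N-1$ or $N$, and it is $N-1$ if $p=2$.
\end{Theo}

\begin{proof}
Theorem~\ref{thm:upper} with $r=m$ gives $\delta(\phi)\le N$. For $n>d$, this is attained by Proposition~\ref{pro:large}. For $n\le d$, apply Proposition~\ref{pro:small} with $j=N-d$, or in the exceptional case with the odd number $j=N-d-1$. Finally, if $N-d$ is even, then $\lfloor2(d-n)/(m-1)\rfloor$ is odd, so the bound of Theorem~\ref{thm:upper}(ii) for $p=2$ equals $N-1$.
\end{proof}

\begin{Rem}
Since $n\ge m$, we get $(m-1)\delta(\phi)\le(m+1)(d-1)$ for every separable parameterization. Equality here is the classical relation satisfied by the regular Cremona transformations of Coble; see \cite{DO}.
\end{Rem}

\section{Bound without separability}

Theorem~\ref{thm:upper} leaves open the case $r\le1$, $n\le d$. The following map shows that the behavior there is different. It was studied by Pink and Schieder \cite{PS}, and by Langer \cite{Lan} as an inseparable analogue of the Cremona transformation.

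\begin{Exem}\label{ex:moore}
Let $q$ be a power of $p>0$. Let $f_0,\ldots,f_m$ be the signed maximal minors of the matrix
$$M(X)=\bigl(X_l^{q^i}\bigr)_{0\le i\le m-1,\ 0\le l\le m}.$$
They have degree $d=1+q+\cdots+q^{m-1}$. By Moore's determinant formula \cite[Lemma 2.1]{Lan}, $f_l$ is, up to a scalar, the product of the $\FF_q$-linear forms not involving $X_l$, one from each proportionality class. So the $f_l$ have no common factor.

Let $y\in\PP^m(\FF_q)$. At a general point of the hyperplane $y\cdot X=0$, the matrix $M(X)$ has rank $m$ and kills both $y$ and $\ff$. Hence this hyperplane is contracted to $y$. In particular, the $f_l$ are linearly independent, so $M(\ff)$ has rank $m$ by Moore's formula.

Raising the identity $\sum_lf_lX_l^{q^i}=0$ to the power $q^{m-1-i}$ shows that $M(\ff)$ kills the vector $(X_l^{q^{m-1}})_l$. Thus $\phi\circ\phi$ is a power of the Frobenius map, and $\phi$ is a parameterization of type $(m,m,d)$. It satisfies
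$$\delta(\phi)\ge|\PP^m(\FF_q)|=qd+1.$$
\end{Exem}

The upper bound below uses the standard dimension count for forms with assigned multiple points. As in \cite{TH}, we produce a form that is divisible by all the $h_y$. Let $B=k[T_0,\ldots,T_n]$, and let $\pp_y\subset B$ be the ideal of a point $y$.

\begin{Theo}\label{thm:insep}
Every parameterization satisfies
$$\delta(\phi)\le\sum_{y\in\Y}\deg(h_y)^{m/(m-1)}\le d^{m/(m-1)}.$$
For every $m\ge2$ and $p>0$, there are parameterizations with $d\to\infty$ and $\delta(\phi)/d^{m/(m-1)}\to1$.
\end{Theo}

\begin{proof}
By Lemma~\ref{lem:proj} we may assume $n=m$, so that the $f_i$ are algebraically independent. We may also assume $\Y\neq\emptyset$. Put
$$\mu_y=\deg(h_y)^{1/(m-1)},\qquad\Sigma=\sum_y\mu_y^m=\sum_y\mu_y\deg(h_y),$$
and fix $\sigma>\Sigma^{1/m}$. For large $t$,
$$\binom{\lfloor\sigma t\rfloor+m}{m}>\sum_y\binom{\lceil\mu_yt\rceil+m-1}{m}.$$
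So there is a nonzero form $G\in\bigcap_y\pp_y^{\lceil\mu_yt\rceil}$ of degree $\lfloor\sigma t\rfloor$. The form $G(\ff)$ is nonzero and divisible by $\prod_yh_y^{\lceil\mu_yt\rceil}$. Comparing degrees gives $\Sigma\le\sigma d$. Letting $\sigma$ tend to $\Sigma^{1/m}$, we obtain $\Sigma\le d^{m/(m-1)}$.

For the last assertion, let $q\to\infty$ in Example~\ref{ex:moore}.
\end{proof}

For $m\ge3$ we do not know whether the maps of Example~\ref{ex:moore} maximize $\delta(\phi)$ in their degree. For $m=2$ they do, as the next section shows.

\section{The one-dimensional fibers of a parameterized surface}

From now on $m=2$.

\begin{Cor}\label{cor:surf}
Let $2\le n\le d+1$. In every characteristic, the maximum of $\delta(\phi)$ over the separable parameterizations of type $(2,n,d)$ is $3d+1-2n$. For $n=3$, every separable parameterization satisfies
$$\delta(\phi)\le\sum_\nu(2e_\nu-1)\deg(\eta_\nu)\le3d-5.$$
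\end{Cor}

\begin{proof}
For $n\le d$ we have $N(2,n,d)-d=2(d-n)+1$, which is odd, and $N(2,d+1,d)=d-1$. So the first assertion follows from Theorem~\ref{thm:exact}.

Let $n=3$, so that $d\ge2$. If $\delta\ge d$, apply Theorem~\ref{thm:upper}(i). If $\delta<d$, the weighted sum is at most $2d-3\le3d-5$.
\end{proof}

\begin{Exem}
Let $d\ge3$. Choose $P,P'\in k[X_0,X_1]$ of degrees $d-3$ and $d$ with $X_0PP'$ squarefree, and put $Q=PX_2+X_0^{d-2}$. The forms
$$X_0^2Q,\qquad X_0X_1Q,\qquad X_1^2Q,\qquad P'$$
map $\PP^2_k$ birationally onto a quadric cone. They contract the curve $Z(Q)$, of degree $d-2$, and the $2d-3$ lines of $Z(PP')$. Thus $\delta(\phi)=3d-5$.
\end{Exem}

\begin{Rem}
For $n=3$, \cite[Corollary 4.4]{CCT} gives the bound $3(d-1)-\indeg(\Syz(I))$, which depends on the syzygies of $I$ as well as on the type. When $p=0$, it too can be lowered. Write the vector of signed $3$-minors of $J(\ff)$ as $F\xi$. Then $\xi\cdot\partial_i\ff=0$ for all $i$, and so $\xi\cdot\ff=0$. Differentiating shows that each $\partial_i\xi$ is a syzygy of $\ff$. One of them is nonzero, because $\xi$ is not constant. Hence
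$$\delta(\phi)\le\deg(F)\le3d-4-\indeg(\Syz(I)).$$
\end{Rem}

We now drop separability.

\begin{Theo}\label{thm:plane}
Every parameterization of type $(2,n,d)$ satisfies
$$\delta(\phi)\le\sum_{y\in\Y}\binom{\deg(h_y)+1}2\le d^2-d+1.$$
Suppose $d\ge3$. Then $\delta(\phi)=d^2-d+1$ if and only if $q=d-1$ is a power of $p>0$, $n=2$, and $\phi$ is the map of Example~\ref{ex:moore} up to linear changes of coordinates in the source and the target.
\end{Theo}

\begin{proof}
\emph{The inequality.} We may assume $\Y\ne\emptyset$ and, by Lemma~\ref{lem:proj}, $n=2$. Let $\mathfrak a=\bigcap_y\pp_y^{\deg(h_y)}$. The sum to be bounded is $\deg(B/\mathfrak a)$.

For a line $L$ missing $\Bc$, the cycle $\phi_*L$ is a plane curve of degree $d$. Its equation $G_L$ is a power of an irreducible form. The pullback to $L$ of a general line through $y$ contains the divisor of $\bar h_y$, which lies over $y$. By the projection formula, $\phi_*L$ has multiplicity at least $\deg(h_y)$ at $y$. Thus $G_L\in\mathfrak a$.

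Fix one such line $L_3$ and a point $x\notin\Bc$ with $\phi(x)\notin\phi(L_3)$. As $\phi$ is dominant, there are lines $L_1,L_2$ through $x$ that miss $\Bc$ and have different images. Write $G_i=G_{L_i}$. Then $G_1$ and $G_2$ are coprime. They vanish at $\phi(x)$ while $G_3$ does not, so $G_1,G_2,G_3$ are linearly independent.

It remains to prove a known multiplicity bound for almost complete intersections (see \cite{Eng}), and we include the argument. If $\mathfrak a_{d-1}\ne0$, a nonzero element of $\mathfrak a_{d-1}$ is coprime to a general combination of $G_1$ and $G_2$. Then $\deg(B/\mathfrak a)\le d(d-1)$ by B\'ezout's theorem.

If $\mathfrak a_{d-1}=0$, choose a linear form $\lambda$ vanishing at no point of $Z(G_1,G_2)$. It is a nonzerodivisor on $B/\mathfrak a$, so $\mathfrak a_d\cap(\lambda)=\lambda\mathfrak a_{d-1}=0$. Modulo $\lambda$, the $G_i$ therefore become three linearly independent binary forms without common zero. By the Hilbert--Burch theorem, their syzygy module is free on generators of degrees $\mu$ and $d-\mu$, and both degrees are positive. Computing the length from this resolution gives
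$$\deg(B/\mathfrak a)\le\dim_kB/(\lambda,G_1,G_2,G_3)=d^2-\mu(d-\mu)\le d^2-d+1.$$

\emph{The case of equality.} The maps of Example~\ref{ex:moore} have $d=q+1$ and $\delta\ge q^2+q+1=d^2-d+1$. Conversely, let $\phi$ have type $(2,n,d)$ with $d\ge3$ and $\delta=d^2-d+1$. The inequality just proved shows that every $h_y$ is linear. So $Z(H)$ is a union of $\delta$ distinct lines.

These lines are not concurrent. Otherwise we may assume that all $h_y$ lie in $k[X_0,X_1]$. Write $\ff=\sum_iX_2^i\ff^{(i)}$, where $\ff^{(i)}$ has entries in $k[X_0,X_1]_{d-i}$. By \eqref{eq:shape}, each $\ff^{(i)}$ is a multiple of $y$ modulo $h_y$. So for $i\neq i'$, the $2$-minors of $(\ff^{(i)}\mid\ff^{(i')})$ are divisible by $H$. They have degree at most $2d-1<\delta$, and hence vanish. Then $\phi$ factors through $(X_0:X_1)$, contradicting $\dim\mathscr S=2$.

Call a point a \emph{vertex} if it lies on at least two of the lines. Vertices belong to $\Bc$. On the line $Z(h_y)$ they are zeros of $c_y$, which does not vanish identically there. So each line contains at most $d$ vertices. Given a vertex, some line avoids it and meets the lines through it in distinct vertices. So each vertex lies on at most $d$ lines.

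Each line meets $\delta-1=d(d-1)$ others, so both bounds are attained everywhere. Counting incidences shows that there are $\delta$ vertices, and each is joined to $d(d-1)$ others, that is, to all of them. The vertices and lines therefore form a finite projective plane of order $d-1\ge2$ inside $\PP^2(k)$. Take four vertices in general position as the standard frame. By the classical coordinatization of projective planes, the set of vertices is then $\PP^2(\FF_q)$ for a subfield $\FF_q\subset k$, and $q=d-1$.

Every $g\in V$ thus vanishes on $\PP^2(\FF_q)$. On each coordinate line, $g$ restricts to a scalar multiple of the corresponding form $X_iX_l^q-X_i^qX_l$. Subtracting these three multiples leaves $X_0X_1X_2\,g'$, where $g'$ has degree $q-2$ and vanishes on $(\FF_q^*)^3$. So $g'=0$. As $\dim V\ge3$, the space $V$ is the span of the three forms $X_iX_l^q-X_i^qX_l$, which are the minors of Example~\ref{ex:moore}.
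\end{proof}

For inseparable maps with $n\ge3$ we have not determined the exact maximum. Under its hypotheses, the bound of \cite{Tran} for $n=3$ is smaller than $d^2-d+1$. Quadratic growth does occur for $n=3$, as our last example shows.

\begin{Exem}\label{ex:quadric}
Let $f_0,f_1,f_2$ be as in Example~\ref{ex:moore} with $m=2$. Then $\gcd(f_0,f_1)=X_2$ and $\gcd(f_0,f_2)=X_1$. So the four forms
$$\frac{f_0^2}{X_1X_2},\qquad\frac{f_0f_1}{X_1X_2},\qquad\frac{f_0f_2}{X_1X_2},\qquad\frac{f_1f_2}{X_1X_2}$$
have degree $d=2q$ and no common factor, and they parameterize a smooth quadric in $\PP^3_k$. Each of the $q^2$ lines $X_0+y_1X_1+y_2X_2=0$ with $y_1,y_2\in\FF_q$ is contracted, to the point $(1:y_1:y_2:y_1y_2)$. Hence $\delta(\phi)\ge d^2/4$.
\end{Exem}

\end{document}
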